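\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\hd}[2]{[\,#1\,|\,#2\,]}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Dihedral covers of algebraic curves]{A short proof of the classification of dihedral covers of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese, L\"onne and Perroni classified the topological types of actions of the dihedral group $D_n$ on compact curves by means of a homological invariant $\hat\e$. We give a short proof of their theorem, in which one reduction treats all quotient genera, both parities of $n$, and free as well as non-free actions. We also find the exact image of $\hat\e$. For one family of covers of elliptic curves this corrects the original statement.
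\end{abstract}

\maketitle

\section{Introduction}

The curves of genus $g\ge 2$ on which a finite group $G$ acts effectively form a closed subset of the moduli space $M_g$. This subset is a union of irreducible loci, one for each unmarked topological type of action. Fix the genus $g'$ of the quotient curve and the number $d$ of branch points. The types are then the orbits of $Aut(G)$ and of the mapping class group $Map(g',d)$ on the possible monodromies \cite[\S 2]{CLP15}.

A first invariant of such an orbit is the Nielsen function $\nu$, which records the conjugacy classes of the local monodromies. Catanese, L\"onne and Perroni refined it to an invariant $\hat\e$, obtained by evaluating the surface relation in a central extension $G_\Gamma$ of $G$. Their main theorem \cite[Thm.~5.1]{CLP15} says that $\hat\e$ is injective for $G=D_n$, and describes the values taken by $\hat\e$ and by $\nu$.

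We reprove this result as Theorem \ref{main}. Parts (i) and (iii) of the original theorem are obtained in full, the latter in a sharper form. Part (ii) asserts that all the values of $\hat\e$ compatible with a realizable $\nu$ are attained. This is false when $g'=1$, $n\equiv 2 \pmod 4$ and the local monodromies generate the index two subgroup of the rotation group (see Remark \ref{example}). We prove it in all other cases, and determine the image in the exceptional one.

The proof in \cite{CLP15} is the only one we know of that covers all $g'$. It rests on the genus zero classification \cite{CLP11} and on the classification of cyclic covers \cite{cyclic}. It deals separately with free actions, with actions having a reflection as a local monodromy, and with three further cases. It also uses Hopf's formula and a Schur cover of $D_n$.

None of this is needed here: the only theorem we quote is that of Dehn, Nielsen and Baer. The simplification comes from Lemma \ref{replace}. It says that, in a generating system, a handle with trivial commutator and rotation entries, or a pair of equal reflections, can be replaced by a standard one \emph{while all other entries stay fixed}. The standard blocks are chosen to generate as much as possible, so the replacement never conflicts with generation, and the blocks can be treated one at a time in any order. What is left consists of rotations together with either two reflections or a single handle, and is read off from the invariant.

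The invariant and the use of normal forms are taken from \cite{CLP11,CLP15}, and our normal forms are variants of theirs. The idea of making a handle carry a generating rotation occurs in \cite[Lemma 5.5]{CLP15}. Our two preparatory lemmas, which we prove in full, are also essentially known. Lemma \ref{slide}(a) is a version of the Main Lemma of Kanev \cite{Ka}, which extends a lemma of \cite{GHS}; compare the appendix of \cite{FV}. Lemma \ref{slide}(b) is the handle slide familiar from stabilization arguments \cite{Liv,DT}. Lemma \ref{euclid} is classical for handles (cf.\ \cite{Edm}), and for triples of reflections it is a slight sharpening of \cite[Lemma 2.1]{CLP11}. For braid orbits of arbitrary tuples in dihedral groups see \cite{Sia,Ber}, and for the infinite dihedral quandle see \cite{NNSW}.

Section 2 recalls the definition of $\hat\e$. Section 3 introduces four moves and proves the replacement lemma. In Section 4 we compute the commutator subgroup of $(D_n)_\Gamma$, and in Section 5 we state and prove the theorem. The Appendix checks that the four moves come from mapping classes.

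\section{Hurwitz vectors and the invariant $\hat\e$}

The notions in this section are those of \cite[\S\S 2--3]{CLP15}. We write $[a,b]=aba^{-1}b^{-1}$ and $a^b=b^{-1}ab$.

\begin{definition}
A \emph{Hurwitz vector} in a finite group $G$ is a tuple
\[
v=(c_1,\dots,c_d;a_1,b_1,\dots,a_{g'},b_{g'})\in G^{d+2g'}.
\]
Its \emph{evaluation} is $ev(v)=\prod c_j\prod[a_i,b_i]$. The set $HS(G;g',d)$ of \emph{Hurwitz generating systems} consists of the $v$ whose entries generate $G$, with $ev(v)=1$ and all $c_j\neq1$.

The \emph{Nielsen function} $\nu(v)$ assigns to each non-trivial conjugacy class $\sC$ the number of $j$ with $c_j\in\sC$. A function $\nu$ from the non-trivial classes to $\mathbb N$ is \emph{admissible} if $\prod_\sC[\sC]^{\nu(\sC)}=1$ in $G^{ab}$.
\end{definition}

Clearly $\nu(v)$ is admissible for $v\in HS(G;g',d)$.

We regard $v$ as a homomorphism $\Phi\to G$, where $\Phi$ is the free group on $\gamma_1,\dots,\gamma_d,\alpha_1,\beta_1,\dots,\alpha_{g'},\beta_{g'}$. This is the fundamental group of a surface $C'$ of genus $g'$ from which a set $\sB$ of $d$ points and an open disc have been removed. The boundary of the disc is $\omega=\prod\gamma_j\prod[\alpha_i,\beta_i]$. We assume $d+2g'\geq 2$, as otherwise $HS(D_n;g',d)$ is empty.

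Let $\sA$ be the group of automorphisms of $\Phi$ which fix $\omega$ and permute the conjugacy classes of the $\gamma_j$. The Dehn--Nielsen--Baer theorem (\cite[\S 5.7]{ZVC}, cf.\ \cite[Thm.~8.8]{FM}) says that these are exactly the automorphisms induced by the orientation preserving diffeomorphisms of $(C',\sB)$ which are the identity on the disc. Every element of $Map(g',d)$ has such a representative. Hence
\[
\big(HS(G;g',d)/_{Aut(G)}\big)/_{Map(g',d)}=HS(G;g',d)/_{Aut(G)\times\sA}.
\]
We write $v\approx v'$ if $v$ and $v'$ have the same class in this set.

\begin{definition}
Let $F$ be the free group on symbols $\hat a$, $a\in G$, and let $R$ be the kernel of $F\to G$, $\hat a\mapsto a$. For a union $\Gamma$ of non-trivial conjugacy classes, $G_\Gamma$ is the quotient of $F/[F,R]$ by the relations
\begin{equation}\label{rel}
\hat b^{-1}\,\hat a\,\hat b=\widehat{a^b}\qquad(a\in\Gamma,\ b\in G).
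\end{equation}
The kernel $K_\Gamma$ of the projection $\pi\colon G_\Gamma\to G$ is central, and we set
\[
H_{2,\Gamma}(G)=K_\Gamma\cap[G_\Gamma,G_\Gamma].
\]
For a Hurwitz vector $v$ with all $c_j\ne1$, let $\Gamma_v$ be the union of the classes of the $c_j$, and put
\[
\e(v)=\prod\widehat{c_j}\,\prod[\widehat{a_i},\widehat{b_i}]\in G_{\Gamma_v}.
\]
\end{definition}

\begin{lemma}\label{inv}
For $\varphi\in\sA$ we have $\e(v\circ\varphi)=\e(v)$.
\end{lemma}

\begin{proof}
Let $\hat v\colon\Phi\to G_{\Gamma_v}$ have the entries $\widehat{c_j},\widehat{a_i},\widehat{b_i}$, so that $\e(v)=\hat v(\omega)$. The two lifts $\hat v\circ\varphi$ and $\widehat{v\circ\varphi}$ of $v\circ\varphi$ agree on the $\gamma_j$, by \eqref{rel}. On the $\alpha_i,\beta_i$ they differ by central elements. So they agree on $\omega=\varphi(\omega)$.
\end{proof}

An automorphism $f$ of $G$ gives isomorphisms $G_\Gamma\to G_{f(\Gamma)}$, $\hat a\mapsto\widehat{f(a)}$, which carry $\e(v)$ to $\e(f\circ v)$. Therefore $\e$ induces a map
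\[
\hat\e\colon\big(HS(G;g',d)/_{Aut(G)}\big)/_{Map(g',d)}\longrightarrow\Big(\coprod_\Gamma G_\Gamma\Big)/_{Aut(G)}.
\]
In the same way $\nu$ induces a map $\hat\nu$ to Nielsen functions modulo $Aut(G)$.

\begin{rem}\label{fibre}
The group $G_\Gamma^{ab}$ is free abelian on the classes in $\Gamma$ and the elements outside $\Gamma$. For $v\in HS(G;g',d)$ and $\Gamma=\Gamma_v$, the image of $\e(v)\in K_\Gamma$ in this group is $\nu(v)$. Thus $\e(v)$ determines $\nu(v)$, and the fibre of $K_\Gamma\to G_\Gamma^{ab}$ over $\nu(v)$ is $\e(v)\,H_{2,\Gamma}(G)$.
\end{rem}

\section{The replacement lemma}

A \emph{word} in a group is a finite sequence of letters, each of which is either a \emph{point} $c$ or a \emph{handle} $\hd ab$, with $a,b,c$ in the group. A word is evaluated by reading $\hd ab$ as $[a,b]$ and multiplying. Hurwitz vectors are the words in which the points precede the handles. We write $\gen W$ for the subgroup generated by the entries of $W$, and $W^h$ for the word obtained by conjugating all entries by $h$.

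Let $\sim$ be the equivalence relation generated by the following moves on consecutive letters, where $U$ and $V$ are words:
\begin{align}
(U,V)&\sim(V,U^{ev(V)});\tag{M1}\\
\hd ab&\sim\hd{ab}b,\qquad \hd ab\sim\hd a{ba};\tag{M2}\\
(U,\hd ab)&\sim(U^\delta,\hd{a^\delta}{b\delta}),\qquad\delta=ev(U)\,a;\tag{M3}\\
(\hd pq,\hd ab)&\sim(\hd{p\delta}{q^\delta},\hd{a^\delta}{b\delta}),\qquad\delta=q^{-1}a.\tag{M4}
\end{align}
The moves preserve $ev(W)$ and $\gen W$, and Hurwitz vectors related by $\sim$ lie in the same $\sA$-orbit (see the Appendix).

Call a word $N$ \emph{null} if $ev(N)=1$. By (M1) we have $(U,N)\sim(N,U)$, so a null subword can be moved anywhere without changing any entry. We use this without further mention.

\begin{lemma}\label{slide}
Let $W$ be a word in any group, and let $h\in\gen W$. Then:
\begin{itemize}
\item[(a)] $(W,N)\sim(W,N^h)$ for every null word $N$;
\item[(b)] $(W,\hd1z)\sim(W,\hd1{zh})$ for every $z$.
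\end{itemize}
\end{lemma}

\begin{proof}
For each assertion, the elements $h$ for which it holds form a subgroup. Both subgroups contain every point $c$ of $W$, since (M1) and (M3) give
\[
(N,c)\sim(c,N^c),\qquad (c,\hd1z)\sim(c,\hd1{zc}).
\]
For a handle $\hd pq$ of $W$, the moves (M3) and (M4), followed by (M2), give
\begin{gather*}
(N,\hd pq)\sim(N^p,\hd p{qp})\sim(N^p,\hd pq),\\
(\hd pq,\hd1z)\sim(\hd{pq^{-1}}q,\hd1{zq^{-1}})\sim(\hd pq,\hd1{zq^{-1}}).
\end{gather*}
So the first subgroup contains $p$ and the second contains $q$. By temporarily changing the handle to $\hd{pq}q$ or to $\hd p{qp}$, we see that the first also contains $pq$ and the second $qp$. Hence both contain $p$ and $q$.
\end{proof}

From now on $n\geq3$ and
\[
D_n=\gen{x,y\mid x^n=y^2=1,\ yxy^{-1}=x^{-1}}.
\]
Let $\sR=\gen x$ be the group of rotations. For a subgroup $B\subset\sR$, let $B^2$ be its subgroup of squares. The commutator subgroup of $D_n$ is $\sR^2$. For a reflection $t$ and a rotation $h$ we have $t^h=h^{-2}t$. Thus the conjugacy classes of reflections are the one or two cosets of $\sR^2$ outside $\sR$, and conjugate reflections are conjugate by a rotation.

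We need one arithmetic fact.
\begin{itemize}
\item[$(*)$] \emph{If a finite cyclic group is generated by an element $z$ and a subgroup $B$, then the coset $zB$ contains a generator of the group.}
\end{itemize}
By the Chinese remainder theorem it suffices to check this for groups of prime power order. There, either $z$ is a generator or $B$ is the whole group.

\begin{lemma}\label{euclid}
Suppose that $\gen{a,b}=\gen z$ is a finite cyclic group. Then:
\begin{itemize}
\item[(a)] $\hd ab\sim\hd1z$;
\item[(b)] $(at,abt,bt)\sim(t,zt,zt)$, if $a,b\in\sR$ and $t\in D_n$ is a reflection.
\end{itemize}
Every triple of reflections with product $t$ has the form $(at,abt,bt)$ with $a,b\in\sR$.
\end{lemma}

\begin{proof}
(a) By (M2) we may multiply either entry by a power of the other. First make the first entry a generator, using $(*)$. Then make the second entry equal to $z$, and finally the first equal to $1$.

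(b) The move (M1) turns $(at,abt,bt)$ into $(abt,ab^2t,bt)$ or into $(at,bt,a^{-1}bt)$. It thus replaces $(a,b)$ by $(ab,b)$ or by $(a,a^{-1}b)$, and we conclude as in (a).

For the last assertion, write the outer entries as $at$ and $bt$. The middle entry is then $at\cdot t\cdot bt=abt$.
\end{proof}

For $z\in\sR$ set $z^*=x^2$ if $z\in\sR^2$, and $z^*=x$ otherwise. In both cases $z^*$ generates $\gen z\sR^2$.

\begin{lemma}[Replacement]\label{replace}
Let $W$ be a word in $D_n$ and let $z\in\sR$.
\begin{itemize}
\item[(a)] If $(W,\hd1z)$ generates $D_n$, then $(W,\hd1z)\sim(W,\hd1x)$.
\item[(b)] If the reflection $t$ is a point of $W$ and $(W,zt,zt)$ generates $D_n$, then $(W,zt,zt)\sim(W,z^*t,z^*t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B=\gen W\cap\sR$. Since $\gen z$ is normal, either hypothesis gives $\gen z\gen W=D_n$. Hence $\gen zB=\sR$.

(a) By Lemma \ref{slide}(b) we may replace $z$ by any element of $zB$. By $(*)$ we may thus assume $\gen z=\gen x$. Now apply Lemma \ref{euclid}(a).

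(b) By Lemma \ref{slide}(a), applied to $N=(zt,zt)$, we may replace $z$ by any element of $zB^2$; this does not change $z^*$. Since $\gen zB^2=\gen z\sR^2=\gen{z^*}$, by $(*)$ we may assume $\gen z=\gen{z^*}$. Now move the pair next to $t$. Lemma \ref{euclid}(b), with $(a,b)=(1,z)$, gives $(t,zt,zt)\sim(t,z^*t,z^*t)$.
\end{proof}

\section{Commutators and $H_{2,\Gamma}(D_n)$}

\begin{prop}\label{kappa}
Let $G=D_n$. For $b\in\sR$, the element $\kappa(b)=[\hat s,\hat b]$ of $G_\Gamma$ is the same for all reflections $s$, and $\kappa\colon\sR\to G_\Gamma$ is a homomorphism. Moreover:
\begin{itemize}
\item[(a)] $H_{2,\Gamma}(D_n)=\{\kappa(b)\mid b\in\sR,\ b^2=1\}$;
\item[(b)] if $\Gamma$ contains an element of order $2$, then $H_{2,\Gamma}(D_n)$ is trivial;
\item[(c)] if it does not, then $\kappa$ is injective.
\end{itemize}
\end{prop}

\begin{proof}
The index two subgroup $\pi^{-1}(\sR)$ is abelian, being generated by $\hat x$ and the central subgroup $K_\Gamma$. So all the $\hat s$ act on it by the same automorphism $\sigma$. The map $\xi\mapsto[\hat s,\xi]=\sigma(\xi)\xi^{-1}$ is an endomorphism of $\pi^{-1}(\sR)$ which kills $K_\Gamma$, and it induces $\kappa$.

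(a) The subgroup $\kappa(\sR)$ is $\sigma$-stable, hence normal, and $\hat s$ commutes with $\pi^{-1}(\sR)$ modulo $\kappa(\sR)$. So $\kappa(\sR)=[G_\Gamma,G_\Gamma]$. Now use $\pi(\kappa(b))=b^{-2}$.

(b) Let $c\in\sR$ have order $2$; it is the only such rotation. Then either $c\in\Gamma$, or we can choose $s\in\Gamma$. Since $s$ and $c$ commute, \eqref{rel} gives $[\hat s,\hat c]=1$.

(c) Let $X,Y$ be the standard generators of $D_{2n}$, which is a central extension of $D_n$ via $X\mapsto x$, $Y\mapsto y$. Each element of $\Gamma$ is $x^r$ for a unique $r$ with $|r|<n/2$. Send the corresponding generator $\widehat{x^r}$ to $X^r$, and send every other $\hat a$ to an arbitrary lift of $a$. In both groups, conjugation by a rotation fixes $r$ and conjugation by a reflection changes its sign. So \eqref{rel} is respected, and we get a homomorphism $G_\Gamma\to D_{2n}$. It maps $\kappa(x^j)$ to $X^{-2j}$, which is trivial only if $x^j=1$.
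\end{proof}

\section{Injectivity and image of $\hat\e$ for $G=D_n$}

\noindent\textbf{Notation.} Let $\nu$ be a function from the non-trivial conjugacy classes of $D_n$ to $\mathbb N$, with sum $d$. Let $\Gamma$ be the union of the classes on which $\nu>0$, and let $m$ be the sum of $\nu$ over the reflection classes. List the rotation classes, with the multiplicities given by $\nu$, as the word
\[
x^{\ul r}=(x^{r_1},\dots,x^{r_{d-m}}),\qquad 0<r_1\le\dots\le r_{d-m}\le n/2 .
\]
Put $\rho=ev(x^{\ul r})$ and $H=\gen{x^{\ul r}}$. When a system $v$ is given, these symbols refer to $\nu=\nu(v)$.

\begin{theo}\label{main}
Let $G=D_n$. For all $g'$ and $d$ the following hold.
\begin{itemize}
\item[(i)] The map $\hat\e$ is injective.

\item[(ii)] Let $v\in HS(D_n;g',d)$. Every element of $\e(v)\,H_{2,\Gamma}(D_n)$ is a value of $\e$ on $HS(D_n;g',d)$, unless
\begin{equation}\tag{E}
g'=1,\qquad n\equiv2\pmod 4,\qquad\gen\Gamma=\sR^2 .
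\end{equation}
In case {\rm(E)} this coset has two elements, and only $\e(v)$ is a value.

\item[(iii)] A function $\nu$ as above is the Nielsen function of an element of $HS(D_n;g',d)$ if and only if it is admissible and one of these conditions holds:
\begin{itemize}
\item[$\bullet$] $g'\geq2$;
\item[$\bullet$] $g'=1$ and $m>0$;
\item[$\bullet$] $g'=1$, $m=0$ and $H=\sR$;
\item[$\bullet$] $g'=1$, $m=0$, $[\sR:H]=2$ and $\rho=x^{2j}$ for some odd $j$;
\item[$\bullet$] $g'=0$, $m=2$ and $H=\sR$;
\item[$\bullet$] $g'=0$, $m\geq4$ and $\gen\Gamma=D_n$.
\end{itemize}
\end{itemize}
\end{theo}

By Remark \ref{fibre}, part (ii) says that, away from (E), $Im(\hat\e)$ is the full inverse image of $Im(\hat\nu)$ in $(\coprod_\Gamma K_\Gamma)/_{Aut(G)}$.

We first write down normal forms for each admissible $\nu$, then show that every system reduces to one of them, and finally read off the three assertions.

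\emph{Suppose $m>0$.} Choose a reflection $s\in\Gamma$ and put $t=\rho s$. Remove one copy of the class of $s$ from the $m$ reflection classes counted by $\nu$. By admissibility, the product of the remaining ones in $D_n/\sR^2$ is the class of $t$. So among them the class of $t$ occurs an odd number $2l+1$ of times, and the other class an even number $2k$ of times, with $k=0$ if $n$ is odd. Set
\[
u(s)=\big(x^{\ul r},\,s,\,t,\,\underbrace{xt,\dots,xt}_{2k},\,\underbrace{x^2t,\dots,x^2t}_{2l},\,\underbrace{\hd1x,\dots,\hd1x}_{g'}\big).
\]

\emph{Suppose $m=0$ and $g'\geq1$.} Admissibility means that $\rho\in\sR^2$. For any reflection $s$ and any $b\in\sR$ with $b^2=\rho$, set
\[
w(s,b)=\big(x^{\ul r},\,\hd sb,\,\underbrace{\hd1x,\dots,\hd1x}_{g'-1}\big).
\]

These Hurwitz vectors have evaluation $1$ and Nielsen function $\nu$. They need not generate $D_n$.

\begin{prop}\label{normal}
Let $v\in HS(D_n;g',d)$. If $m>0$, then $v\approx u(s)$ for every reflection $s\in\Gamma$. If $m=0$, then $g'\geq1$ and $v\sim w(s,b)$ for some $s$ and $b$.
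\end{prop}

\begin{proof}
\emph{Step 1: the handles.} We work with the image of $v$ in $D_n/\sR$, a group of order $2$. By Lemma \ref{euclid}(a), every handle can be given the form $\hd1z$. If $m>0$, some point is non-trivial, so Lemma \ref{slide}(b) turns every handle into $\hd11$. If $m=0$, some handle is non-trivial, because $v$ generates. We put it first among the handles, turn the others into $\hd11$ by Lemma \ref{slide}(b), and make its first entry non-trivial by (M2).

Now perform the same moves on $v$ itself. Afterwards all handles consist of rotations, except that for $m=0$ the first handle has a reflection as its first entry.

\emph{Step 2: the rotation points.} By (M1), a rotation point $c$ can be moved to any position among the points without changing any rotation. It can also be inverted. If $m>0$, put it just before a reflection point and apply (M1). If $m=0$, put it just before the first handle and apply (M3), in which $\delta$ is a reflection. These operations preserve the outcome of Step 1. So we may assume that $v$ begins with $x^{\ul r}$.

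\emph{Step 3: splitting off null words.} By Lemma \ref{euclid}(a), each handle consisting of rotations becomes $\hd1z$ for some $z\in\sR$.

If $m=0$, use (M2) to give the first handle the form $\hd sb$, with $s$ a reflection and $b\in\sR$. Then $ev(v)=1$ reads $b^2=\rho$.

If $m>0$, use (M1) to bring a conjugate of $s$ directly behind $x^{\ul r}$. After conjugating all of $v$ by a rotation, this point is $s$. It is followed by an odd number of reflections, since $ev(v)=1$. Apply Lemma \ref{euclid}(b) repeatedly to the last three of these which are not yet paired. We obtain
\[
(x^{\ul r},s,t,z_1t,z_1t,\dots,z_pt,z_pt),\qquad z_i\in\sR,
\]
followed by the null handles. Here $ev(v)=1$ forces $t=\rho s$.

\emph{Step 4: replacement.} Apply Lemma \ref{replace} to each null handle and each pair $(z_it,z_it)$ in turn. Its hypothesis holds every time, because moves preserve the generated subgroup. The handles become $\hd1x$ and the pairs become $(z_i^*t,z_i^*t)$. For $m=0$ we have reached $w(s,b)$. For $m>0$ we reorder the pairs and reach $u(s)$, since the Nielsen function has not changed.
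\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), let $v$ and $v'$ have the same image under $\hat\e$. After applying an automorphism to $v'$, we may assume that $\Gamma_v=\Gamma_{v'}$ and $\e(v)=\e(v')$. Then $\nu(v)=\nu(v')$ by Remark \ref{fibre}, and we must show that $v\approx v'$.

For (iii), Proposition \ref{normal} shows that an admissible $\nu$ occurs if and only if one of its normal forms generates $D_n$.

\medskip
\noindent\textbf{Case 1: $m>0$.}

(i) We have $v\approx u(s)\approx v'$.

(ii) The group $H_{2,\Gamma}(D_n)$ is trivial, by Proposition \ref{kappa}(b).

(iii) Admissibility makes $m$ even. If $g'\geq1$, then $s$ and $x$ are entries of $u(s)$, which therefore generates. Let $g'=0$. If $m=2$, then $\gen{u(s)}=H\gen s$. If $m\geq4$, then $\gen{u(s)}$ contains $\sR^2$, so it is normal and equals $\gen\Gamma$.

\medskip
\noindent\textbf{Case 2: $m=0$.} This includes the free actions. Since $\hat1$ is central,
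\begin{equation}\label{value}
\e(w(s,b))=\widehat{x^{r_1}}\cdots\widehat{x^{r_d}}\;\kappa(b).
\end{equation}

(i) Let $v\sim w(s,b)$ and $v'\sim w(s',b')$. By Lemma \ref{inv} and \eqref{value} we have $\kappa(b)=\kappa(b')$. The automorphism $x\mapsto x$, $s'\mapsto s$ shows that $v'\approx w(s,b')$, so we are done if $b=b'$.

Otherwise $b'=bc$ with $c=x^{n/2}$, because $b'^2=b^2$. As $\kappa$ is not injective, Proposition \ref{kappa}(c) gives $c\in\Gamma$. So $c$ is the last entry of $x^{\ul r}$. Since $c$ is central, (M3) and (M2) give
\[
(c,\hd sb)\sim(c,\hd s{bcs})\sim(c,\hd s{bc}).
\]
Hence $w(s,b)\sim w(s,b')$.

(iii) For $g'=0$ there is no generating system, and for $g'\geq2$ every $w(s,b)$ generates. For $g'=1$, the vector $w(s,b)$ generates if and only if $H\gen b=\sR$. Since $b^2=\rho\in H$, this means that
\begin{equation}\label{generate}
H=\sR,\qquad\text{or}\qquad[\sR:H]=2\ \text{ and }\ b\notin H .
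\end{equation}
In the second alternative, $b\notin H$ says that $b$ is an odd power of $x$.

(ii) Let $b$ run through the square roots of $\rho$ in $\sR$. By \eqref{value} and Proposition \ref{kappa}(a), $\e(w(s,b))$ runs through the coset $\e(v)\,H_{2,\Gamma}(D_n)$. At least one of these vectors generates $D_n$. By \eqref{generate} all of them do, unless $g'=1$, $[\sR:H]=2$ and $x^{n/2}\notin H$. This is exactly condition (E).

In case (E) the group $H$ has odd order, so $\kappa$ is injective and the coset has two elements. Just one square root of $\rho$ satisfies \eqref{generate}. By Proposition \ref{normal} and \eqref{value}, all systems with Nielsen function $\nu(v)$ then have the same value of $\e$.
\end{proof}

\begin{rem}\label{example}
The exception (E) is missing from \cite[Thm.~5.1(ii)]{CLP15}, so we confirm it independently of the normal forms. Take $n=6$, $g'=d=1$ and $v=(x^2;y,x)$. This describes an action on a curve of genus $5$, with $\Gamma=\{x^2,x^4\}$.

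Identify $D_6/\sR^2$ with $Q/\{\pm1\}$, where $Q$ is the quaternion group of order $8$. Define $(D_6)_\Gamma\to Q$ by sending $\hat a$ to $1$ for $a\in\Gamma$, and to any lift of $a\sR^2$ for the other $a$. If $(c;a,b)$ is a generating system with $c\in\Gamma$, then $a$ and $b$ generate $D_6/\sR^2$, so $\e(c;a,b)$ maps to $-1$. The element $[\hat y,\widehat{x^3}]$ of $H_{2,\Gamma}(D_6)$ also maps to $-1$. Hence $\e(v)\,[\hat y,\widehat{x^3}]$ maps to $1$, and is not a value of $\e$ on $HS(D_6;1,1)$.
\end{rem}

\section{Appendix: The moves as mapping classes}

It is immediate that (M1) and (M2) are invertible and preserve the evaluation. The moves (M3) and (M4) leave $\delta$ unchanged, so they are inverted by the same formulas with $\delta^{-1}$ in place of $\delta$. They preserve the evaluation because they preserve each factor in parentheses in
\begin{align*}
ev(U)\,[a,b]&=\big(ev(U)\,a\big)\big(ba^{-1}b^{-1}\big),\\
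[p,q]\,[a,b]&=\big(pqp^{-1}\big)\big(q^{-1}a\big)\big(ba^{-1}b^{-1}\big).
\end{align*}
Each move and its inverse express the new entries as products of the old entries and their inverses, so the generated subgroup is preserved. Points are only permuted and conjugated.

Now suppose that a sequence of moves leads from a Hurwitz vector $v$ to a Hurwitz vector $v'$. Apply the same sequence to the word
\[
(\gamma_1,\dots,\gamma_d,\hd{\alpha_1}{\beta_1},\dots,\hd{\alpha_{g'}}{\beta_{g'}})
\]
in $\Phi$. The result is a word of the same shape whose $d+2g'$ entries generate $\Phi$, and hence form a basis. Its evaluation is $\omega$, and its points are conjugates of the $\gamma_j$ in some order. It therefore defines an element $\varphi\in\sA$, and $v'=v\circ\varphi$.

\end{document}
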